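\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\BR}{\mathbb R}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\aut}{\textup{Aut}(F_n)}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\shd}{\mathcal{S}}
\DeclareMathOperator{\drk}{\mathfrak{D}}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title{A short proof of the homological shadow theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a fully irreducible automorphism of $F_n$ that acts with finite order on homology. Hadari's shadow theorems describe the lattice paths traced by the words $f^k(x)$, rescaled by $1/k$: their images tend to a rational convex polytope, and their mass concentrates at an algebraic point. We give a short proof, in which cancellation is handled by inclusions between subsets of a tree. The proof treats every automorphism in the outer class. In one case, which comes from non-orientable surfaces, a segment has to be attached to the polytope, and we show that this correction is necessary.
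\end{abstract}
\maketitle

\section{Introduction}

Let $F_n$ be free on $a_1,\dots,a_n$, with $n\ge2$. Write $\wh u\in\BZ^n$ for the homology class of $u\in F_n$, and $f_{ab}$ for the action of $f\in\aut$ on $\BZ^n$. The classes of the prefixes of a reduced word trace a path in $\BR^n$. When $f_{ab}$ has finite order, the path of $f^k(x)$ may be exponentially long although its endpoint stays bounded. Hadari \cite{Had} studied two questions about it: what region does it fill, and where does it spend its time? The purpose of this note is to answer both by a short argument.

\subsection{Shadows and darkness}
Assign positive lengths $l$ to the generators, and let $T_0$ be the Cayley tree with the resulting metric. Extend $u\mapsto\wh u$ affinely over the edges to a map $h_0:T_0\to\BR^n$. The \emph{shadow} of $w\in F_n$ is the set $\shd w=h_0([1,w])$. Its \emph{darkness} $\drk w$ is the image under $h_0$ of the normalized length measure on the segment $[1,w]$. Rescaling $\BR^n$ by $1/k$ turns these into $\shd_kw$ and $\drk_kw$.

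\subsection{The main theorems}
An automorphism is \emph{fully irreducible} if none of its positive powers preserves the conjugacy class of a nontrivial proper free factor.

\begin{theorem}[Shape]\label{shape}
Suppose that $f\in\aut$ is fully irreducible and $f_{ab}$ has finite order. There is a compact set $\shd_\infty f\subset\BR^n$ such that
\[\shd_kf^k(x)\longrightarrow\shd_\infty f\]
in the Hausdorff metric, for every $x$ with infinite $f$-orbit. It satisfies $\shd_\infty(\theta f\theta^{-1})=\theta_{ab}\shd_\infty f$ for all $\theta\in\aut$.

The set $\shd_\infty f$ is a convex polytope with rational vertices, with one proviso. If a power of $f$ fixes an element outside $[F_n,F_n]$, it may instead be the union of such a polytope and a segment from $0$ to a rational point of the polytope.
\end{theorem}

The proviso concerns only automorphisms that come from non-orientable surfaces (see \S\ref{tt}). It is absent from \cite[Theorem 1.1]{Had}, but the statement is false without it, by Proposition \ref{nonconvex}. The mechanism is simple. If $f_0(b)=b$ and $f(u)=bf_0(u)b^{-1}$, then $f^k(x)=b^kf_0^k(x)b^{-k}$, so the path travels in the direction $\wh b$ before it draws the shadow of $f_0^k(x)$.

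\begin{theorem}[Darkness]\label{dark}
Let $f$ be as in Theorem \ref{shape}, with dilatation $\rho$. There is a point $q(f)\in\BQ[\rho]^n$ such that $\drk_kf^k(x)$ converges weak-$*$ to the unit mass at $q(f)$, for every choice of $l$ and every $x$ with infinite $f$-orbit. It satisfies $q(\theta f\theta^{-1})=\theta_{ab}\,q(f)$ for all $\theta\in\aut$.
\end{theorem}

As in \cite{Had}, the argument applies to a wider class of automorphisms. Call $x$ \emph{exceptional} if $f^m(x)=gxg^{-1}$ for some $m\ge1$ and some $g$ fixed by $f^m$. Then $f^{mk}(x)=g^kxg^{-k}$, so $x$ moves as it would under an inner automorphism. Elements with finite orbit are exceptional.

\begin{theorem}\label{general}
Suppose that $f_{ab}$ has finite order, and that the outer class of $f$ is represented by a train track map with primitive transition matrix. Then the conclusions of Theorems \ref{shape} and \ref{dark} hold for all non-exceptional $x$.

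If a power of $f$ is the automorphism induced by such a map at one of its fixed points, then $\shd_\infty f$ is a convex polytope with rational vertices, and every element with infinite orbit is non-exceptional.
\end{theorem}

\subsection{Relation to earlier work}
The proof in \cite{Had} works in the setting of the last sentence of Theorem \ref{general}. It identifies a power of $f$ with the automorphism induced at a fixed vertex \cite[\S2.3]{Had}, whereas in general the two differ by an inner automorphism. A reader who wants only that setting can skip Lemma \ref{base} and case (B) below, and take $g=1$.

We keep two ideas of \cite{Had}: edges of an iterated edge are coded by walks in a weighted graph, and length becomes a Markov measure on these walks. A similar chain is used for substitutions in \cite{PS}. Describing the polytope by simple cycles is a standard device \cite{Fr,Zi}, applied to train track maps in \cite{DKL} and \cite[\S3]{Had2}. The two lemmas of \S\ref{bc} are also well known \cite{Co,BFH}. The function $r$ of \S\ref{choice} is modelled on the distance to the center of the homothety of the attracting tree \cite{GJLL,LL}, although we never construct that tree.

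The saving comes from working in the universal cover, where a reduced path is a subset of any unreduced one. Upper bounds on shadow and on mass are then automatic. Lower bounds follow from length alone, because any definite fraction of an iterated edge already casts the whole shadow (Lemma \ref{edges}). This makes the half-point sets and the analysis of the cycle space in \cite{Had} unnecessary. It also removes the separate arguments given there for changing the graph, the length function and the basis.

\section{Background and notation}

\subsection{Trees}
In a metric tree, $[y,z]$ is the segment from $y$ to $z$, and $|X|$ is the length measure of a set $X$. We constantly use the fact that \emph{a connected set containing $y$ and $z$ contains $[y,z]$}. If $F_n$ acts freely, each $u\ne1$ has an axis. It lies in every nonempty connected $u$-invariant set, and it meets every segment $[y,uy]$.

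For sequences of compact subsets of $\BR^n$, we write $A_k\approx B_k$ if the Hausdorff distance $d_H(A_k,B_k)$ is bounded independently of $k$.

\subsection{Train tracks}\label{tt}
A \emph{train track map} is a homotopy equivalence $\phi:G\to G$ of a finite connected graph such that $\phi^k(e)$ is a nontrivial reduced edge path, for every edge $e$ and every $k\ge1$. Its \emph{transition matrix} counts how often $\phi(e)$ crosses $e'$ in either direction. The matrix is \emph{primitive} if one of its powers is positive.

\begin{theorem}[Bestvina--Handel {\cite[Theorems 1.7 and 4.1]{BH}}; see also \cite{Ka}]\label{BH}
The outer class of a fully irreducible automorphism is represented by a train track map with primitive transition matrix. If it fixes a nontrivial conjugacy class, then it is induced by a pseudo-Anosov homeomorphism of a compact, possibly non-orientable, surface with one boundary component.
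\end{theorem}

A pseudo-Anosov map fixes only peripheral conjugacy classes, and a subgroup consisting of peripheral elements is cyclic. So \emph{the fixed subgroup of a fully irreducible automorphism is cyclic}. It lies in $[F_n,F_n]$ unless the automorphism comes from a non-orientable surface.

Now let $f$ and $\phi:G\to G$ be as in Theorem \ref{general}. The dilatation $\rho>1$ is the Perron--Frobenius eigenvalue of the transition matrix. Being simple, it has a positive eigenvector with entries in the field $\BQ[\rho]$. Use these entries as edge lengths, and parametrize $\phi$ so that it stretches each edge uniformly by $\rho$. Let $T$ be the universal cover of $G$, and let $\Phi:T\to T$ be the lift of $\phi$ for which
\[\Phi(uy)=f(u)\Phi(y)\qquad(u\in F_n,\ y\in T).\]
The map $\Phi^k$ is $\rho^k$-Lipschitz, and on each edge it multiplies distances by exactly $\rho^k$. Fix a lift $\tilde e\subset T$ of every edge $e$ of $G$.

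\subsection{Bounded cancellation}\label{bc}
The first lemma applies to $\Phi$ and to any continuous equivariant map $T\to T_0$, since $F_n$ acts freely and cocompactly on both trees.

\begin{lemma}\label{bcc}
If $\mu$ is a continuous quasi-isometry between trees, there is a constant $B$ such that $\mu([y,z])$ lies within distance $B$ of $[\mu y,\mu z]$, for all $y,z$.
\end{lemma}

\begin{proof}
Let $t\in[y,z]$, and let $s$ be the point of $[\mu y,\mu z]$ nearest to $\mu t$. It lies on both $[\mu y,\mu t]$ and $[\mu t,\mu z]$, so $s=\mu y'=\mu z'$ with $y'\in[y,t]$ and $z'\in[t,z]$. This bounds $d(y',z')$, hence $d(y',t)$, hence $d(s,\mu t)$.
\end{proof}

Call a sequence of segments $\sigma_k$ \emph{long} if $\liminf\rho^{-k}|\sigma_k|>0$.

\begin{lemma}\label{dich}
For $y,z\in T$, the segments $[\Phi^ky,\Phi^kz]$ either have bounded length or are long.
\end{lemma}

\begin{proof}
Let $L_k$ be their lengths, and cover $[y,z]$ by $N$ edges. The images of these edges under $\Phi^k$ cover $[\Phi^ky,\Phi^kz]$. So this segment can be cut into at most $N$ pieces, on each of which $\Phi$ multiplies distances by $\rho$. By Lemma \ref{bcc}, at most $2B$ is lost at each cut, so $L_{k+1}\ge\rho L_k-2BN$. With $M=2BN/(\rho-1)$ this reads $L_{k+1}-M\ge\rho(L_k-M)$. Hence the segments are long as soon as one $L_k$ exceeds $M$.
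\end{proof}

\section{Proofs of the main theorems}

If $f$ is fully irreducible and $x$ is exceptional, then $x$ and $g$ are both fixed by the fully irreducible automorphism $u\mapsto g^{-1}f^m(u)g$. They therefore commute, and $f^m(x)=x$. So it suffices to prove Theorem \ref{general}.

We may replace $f,\Phi,\rho$ by their $L$-th powers. Indeed, if $x$ is not exceptional for $f$, then no $f^i(x)$ is exceptional for $f^L$. Writing $k=Lj+i$ with $0\le i<L$ gives $f^k(x)=(f^L)^j(f^i(x))$. Thus the limits for $f$ are those for $f^L$, scaled by $1/L$.

\subsection{Choosing a base point}\label{choice}
Take $v\in T$ and put $D=d(v,\Phi v)/(\rho-1)$. As $\Phi$ is $\rho$-Lipschitz, the sequence $\rho^{-k}(d(v,\Phi^ky)+D)$ is non-increasing. Its limit
\[r(y)=\lim_{k\to\infty}\rho^{-k}d(v,\Phi^ky)\]
does not depend on $v$. The function $r$ is $1$-Lipschitz, $r\circ\Phi=\rho r$, and
\begin{equation}\label{annulus}
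\rho^kr(y)-D\ \le\ d(v,\Phi^ky)\ \le\ \rho^k\big(d(v,y)+D\big).
\end{equation}

\begin{lemma}\label{base}
If $r$ has a zero, then $\Phi^py=gy$ for some $y\in T$, some $p\ge1$ and some $g\in F_n$ with $f(g)=g$.
\end{lemma}

\begin{proof}
Let $r(y_0)=0$ and $y_k=\Phi^ky_0$. Then $d(y_k,y_{k+1})=o(\rho^k)$, so this distance is bounded by Lemma \ref{dich}. Write $y_k=u_kz_k$, with $z_k$ on one of the edges $\tilde e$. Since $y_{k+1}=f(u_k)\Phi z_k$, the elements $u_k^{-1}f(u_k)$ form a finite set. Choose $i<j$ such that $u_i^{-1}f(u_i)=u_j^{-1}f(u_j)$ and $z_i,z_j$ lie on the same $\tilde e$. Then $g=u_ju_i^{-1}$ is fixed by $f$, so it commutes with $\Phi$. The points $gy_i$ and $y_j$ lie on one edge, so
\[\rho^kd(gy_i,y_j)=d(gy_{i+k},y_{j+k})=o(\rho^k).\]
Hence $gy_i=y_j=\Phi^{j-i}y_i$.
\end{proof}

After passing to a power and choosing $v$ suitably, we may thus assume that $f_{ab}=I$ and that one of the following holds.
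\begin{itemize}
\item[(A)] $\Phi v=gv$, where $f(g)=g$.
\item[(B)] $r>0$ everywhere.
\end{itemize}

Choose an equivariant Lipschitz map $\mu:T\to T_0$ with $\mu(v)=1$, and set $h=h_0\circ\mu$. Then $h(uy)=h(y)+\wh u$. Fix a non-exceptional $x$, and write
\[w_k=f^k(x),\qquad\gamma_k=[v,w_kv].\]
Translation by $w_k$ changes $h$ only by the constant $\wh x$. The set $\mu(\gamma_k)$ contains $[1,w_k]$, and stays within bounded distance of it by Lemma \ref{bcc}. Therefore
\begin{equation}\label{compare}
\shd w_k\approx h(\gamma_k).
\end{equation}
Let $K$ be a finite connected union of edges containing $v$, $\Phi v$ and $xv$. The set $Y_k=K\cup\Phi K\cup\dots\cup\Phi^kK$ is connected, and it contains $v$, $\Phi^kv$ and $\Phi^k(xv)=w_k\Phi^kv$. Hence
\begin{equation}\label{cover}
\gamma_k\ \subset\ [v,w_k\Phi^kv]\cup w_k[v,\Phi^kv]\ \subset\ Y_k\cup w_kY_k.
\end{equation}

\begin{lemma}\label{long}
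The segments $\gamma_k$ are long. In case \textup{(A)}, so are their intersections with $\beta_k=[\Phi^kv,\Phi^k(xv)]$.
\end{lemma}

\begin{proof}
(A) Here $\beta_k=[g^kv,w_kg^kv]$. If its length were bounded, the elements $g^{-k}w_kg^k$ would form a finite set. They are the iterates of $x$ under the automorphism $u\mapsto g^{-1}f(u)g$, so we would get $f^m(x)=g^mxg^{-m}$ for some $m\ge1$, and $x$ would be exceptional. By Lemma \ref{dich}, the $\beta_k$ are long. Their endpoints are within $O(k)$ of those of $\gamma_k$, so the $\beta_k\cap\gamma_k$ are long too.

(B) We use only that $x\ne1$. For any $y$ we have $d(v,\Phi^k(xy))=d(w_k^{-1}v,\Phi^ky)$, which differs from $d(v,\Phi^ky)$ by at most $|\gamma_k|$. So we are done if $r(xy)\ne r(y)$ for some $y$. Otherwise $r$ is periodic along the axis $A$ of $x$, and has a minimum $c>0$ there. The set $\Phi^kA$ is connected and $w_k$-invariant, so it meets $\gamma_k$. Now \eqref{annulus} gives $|\gamma_k|\ge c\rho^k-D$.
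\end{proof}

\subsection{Shadows of edges}
Every edge of $T$ is uniquely of the form $u\tilde e$. We call $e$ its \emph{type} and $\wh u$ its \emph{position}. On each edge, $h$ differs from the position by a uniformly bounded amount.

Let $\Gamma$ be the directed graph whose vertices are the edges of $G$, with an arrow $e\to e'$ of \emph{weight} $\wh u$ for each edge $u\tilde e'$ of $\Phi(\tilde e)$. It is strongly connected, because the transition matrix is primitive. Let $E$ be an edge of type $e$. By induction on $k$, the edges of $\Phi^kE$ correspond bijectively to the walks of length $k$ in $\Gamma$ starting at $e$. Since $f_{ab}=I$, the position of such an edge is the position of $E$ plus the total weight of its walk.

Let $P$ be the convex hull of the mean weights (total weight divided by length) of the simple directed cycles of $\Gamma$. It is a polytope with rational vertices.

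\begin{lemma}\label{edges}
Let $J\subset T$ be a nonempty finite union of edges.
\begin{enumerate}
\item[(i)] $h(\Phi^kJ)\approx kP$.
\item[(ii)] For each $c>0$ there is $C$ such that $d_H(h(\sigma),kP)\le C$ for every $k\ge0$ and every segment $\sigma\subset\Phi^kJ$ with $|\sigma|\ge c\rho^k$.
\item[(iii)] There is $q\in\BQ[\rho]^n$ such that $h(\Phi^ky)/k\to q$ for almost every $y\in T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Delete simple cycles from a walk of length $k$, one at a time, until no vertex is repeated. The deleted cycles have total length $k'=k-O(1)$ and total weight in $k'P$. So the weight of the walk is within $O(1)$ of $kP$.

Conversely, write $p\in P$ as a convex combination $\sum t_ip_i$, where $p_i$ is the mean weight of the $i$-th simple cycle, of length $n_i$. Starting at any given vertex, visit these cycles in turn by connecting walks of bounded length, and go $\lfloor t_ik/n_i\rfloor$ times around the $i$-th. Adding or removing $O(1)$ arrows at the end gives a walk of length $k$ and weight $kp+O(1)$, uniformly in $p$.

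(ii) If $J$ has $N$ edges, one of them contains an interval $I$ with $|I|\ge c/N$ and $\Phi^kI\subset\sigma$. Fix $m$ such that $\rho^mc/N$ is at least twice the largest edge length. Then $\Phi^mI$ contains one of the finitely many edges $E$ of $\Phi^mJ$. For $k\ge m$ we get $\Phi^{k-m}E\subset\sigma\subset\Phi^kJ$, and (i) applies to both outer sets. Enlarging $C$ takes care of $k<m$.

(iii) Choose $y$ uniformly at random in an edge. Almost surely each $\Phi^ky$ lies in a unique edge, so $y$ determines an infinite walk in $\Gamma$. As $\Phi$ stretches edges uniformly, a walk that has reached $e$ takes a given arrow $e\to e'$ with probability $|e'|/(\rho|e|)$, regardless of its past. Thus the successive arrows form a finite irreducible Markov chain. Its stationary distribution $\pi$ is the unique solution of a linear system over $\BQ[\rho]$, so it has entries in that field. By the ergodic theorem for such chains \cite[Theorem 1.10.2]{No}, each arrow $\alpha$ almost surely occurs with frequency $\pi(\alpha)$. Take $q=\sum_\alpha\pi(\alpha)\operatorname{weight}(\alpha)$.
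\end{proof}

\subsection{The shape}
We show that $h(\gamma_k)\approx kS$, where
\begin{equation}\label{formula}
S=[0,\wh g\,]\cup P\ \text{ in case (A)},\qquad S=\conv(\{0\}\cup P)\ \text{ in case (B)}.
\end{equation}
By \eqref{compare}, this gives $d_H(\shd_kf^k(x),S)=O(1/k)$.

\smallskip
\noindent\emph{Case} (A). Put $\alpha_k=[v,g^kv]$. This segment lies in $\bigcup_{0\le j<k}g^j[v,gv]$, so $h(\alpha_k)$ stays within bounded distance of $[0,k\wh g\,]$. It is also connected and contains $0$ and $k\wh g$, so $h(\alpha_k)\approx[0,k\wh g\,]$. For large $k$ the segments $\gamma_k$ and $\beta_k$ meet, and then
\[\gamma_k\cup\beta_k=\alpha_k\cup\beta_k\cup w_k\alpha_k.\]
Since $\beta_k\subset\Phi^kK$, Lemmas \ref{long} and \ref{edges}(ii) give $h(\beta_k)\approx kP\approx h(\beta_k\cap\gamma_k)$. Therefore
\[h(\gamma_k)\approx h(\gamma_k\cup\beta_k)\approx[0,k\wh g\,]\cup kP.\]
Moreover $\wh g\in P$, because $k\wh g\in h(\beta_k)$ for all $k$. In particular $S=P$ if $\wh g=0$.

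\smallskip
\noindent\emph{Case} (B). By Lemma \ref{edges}(i), $h(Y_k)\approx\bigcup_{j=0}^kjP\approx kS$. So \eqref{cover} places $h(\gamma_k)$ in a bounded neighborhood of $kS$.

For the converse, let $\sigma_k$ be the longer of the two segments
\[\gamma_k\cap[v,w_k\Phi^kv]\qquad\text{and}\qquad w_k^{-1}\gamma_k\cap[v,\Phi^kv].\]
It starts at $v$ and lies in $Y_k$, and $|\sigma_k|\ge|\gamma_k|/2$ by \eqref{cover}. Hence the $\sigma_k$ are long. By this, \eqref{annulus} and $\min_Kr>0$, there is an $m$ such that, whenever $m\le j\le k-m$:
\begin{itemize}
\item $|\sigma_k|\ge\rho^{j+1}$;
\item if $z\in\Phi^iK$ and $\rho^j\le d(v,z)\le\rho^{j+1}$, then $|i-j|\le m$.
\end{itemize}
The points of $\sigma_k$ at distance between $\rho^j$ and $\rho^{j+1}$ from $v$ thus form a segment of length $(\rho-1)\rho^j$ inside $\Phi^{j-m}Y_{2m}$. By Lemma \ref{edges}(ii) with $J=Y_{2m}$, its image under $h$ is at uniformly bounded Hausdorff distance from $(j-m)P$. So $\bigcup_{j=0}^{k-2m}jP$, and with it $kS$, lies in a bounded neighborhood of $h(\sigma_k)$. As $h(\sigma_k)$ is contained in $h(\gamma_k)$ or in $h(\gamma_k)-\wh x$, we are done.

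\subsection{The darkness}
Fix $\epsilon>0$, and set
\begin{align*}
X_k&=\{z\in[1,w_k]:\ \|h_0(z)/k-q\|>2\epsilon\},\\
Z_{k,i}&=\{y\in K:\ \|h(\Phi^{k-i}y)/k-q\|>\epsilon\}\qquad(0\le i\le k).
\end{align*}
By \eqref{cover}, $[1,w_k]\subset\mu(Y_k)\cup w_k\mu(Y_k)$. So once $\|\wh x\|<\epsilon k$, the set $X_k$ is covered by the sets $\mu(\Phi^{k-i}Z_{k,i})$ and their $w_k$-translates. Consequently
\[\rho^{-k}|X_k|\ \le\ 2\operatorname{Lip}(\mu)\sum_{i=0}^k\rho^{-i}|Z_{k,i}|.\]
Here $|Z_{k,i}|\le|K|$, and $|Z_{k,i}|\to0$ for each fixed $i$ by Lemma \ref{edges}(iii). Hence $|X_k|=o(\rho^k)$. On the other hand, the length of $[1,w_k]$ is at least a positive constant times $d(v,w_kv)$, so these segments are long by Lemma \ref{long}. The fraction of $[1,w_k]$ occupied by $X_k$ therefore tends to $0$. As $\epsilon$ is arbitrary, $\drk_kf^k(x)$ converges to the unit mass at $q$. The point $q$ depends on neither $x$ nor $l$.

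\subsection{End of the proof}
Given $\theta\in\aut$, let $F_n$ act on $T$ through $\theta^{-1}$. The same map $\Phi$ is then the lift belonging to $\theta f\theta^{-1}$. The element $g$ becomes $\theta(g)$, and the weights of $\Gamma$ are transformed by $\theta_{ab}$, while $r$ and $\pi$ do not change. So $S$ and $q$ are transformed by $\theta_{ab}$.

Finally, in the setting of the last sentence of Theorem \ref{general}, we may pass to a power and assume (A) with $g=1$. Then $S=P$. If $x$ has infinite orbit, the segments $[v,f^k(x)v]=[\Phi^kv,\Phi^k(xv)]$ are long by Lemma \ref{dich}. So $x$ is not exceptional, since exceptional elements grow at most linearly. This completes the proofs of Theorems \ref{shape}--\ref{general}.\qed

\subsection{A non-convex shadow}
It remains to justify the proviso in Theorem \ref{shape}. Nothing above depends on this subsection, which uses three further published facts.
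\begin{itemize}
\item An infinite group of mapping classes that is normalized by a pseudo-Anosov class contains a pseudo-Anosov class \cite[Chapter 7]{Iv}. For a non-orientable surface, apply this in the orientation double cover.
\item A pseudo-Anosov map of a compact surface with one boundary component induces a fully irreducible outer automorphism \cite{BH}.
\item No finitely generated subgroup of infinite index carries the attracting lamination of a fully irreducible automorphism \cite[Proposition 2.4]{BFH}. In particular, the paths $\phi^k(e)$ cannot all lift to one finite connected subgraph of an infinite connected cover of $G$.
\end{itemize}

\begin{prop}\label{nonconvex}
There is a fully irreducible $f$ with $f_{ab}=I$ for which $\shd_\infty f$ is not convex.
\end{prop}

\begin{proof}
Take a non-orientable surface of large genus $n$ with one boundary component. It admits pseudo-Anosov maps \cite{Pe}, and its boundary word $b=a_1^2\cdots a_n^2$ has $\wh b\ne0$. The mapping classes acting trivially on homology form a normal subgroup. This subgroup is infinite, as it contains the twist about the separating curve $a_1^2a_2^2$, so it contains a pseudo-Anosov class. We obtain a fully irreducible $f_0$ with $(f_0)_{ab}=I$ and $f_0(b)=b$.

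Let $\Phi$ be the lift belonging to $f_0$. Case (B) is impossible, since there the proof of Lemma \ref{long} makes every nontrivial element grow. So after passing to a power, $\Phi v=gv$ with $f_0(g)=g$. The fixed subgroup is cyclic, so $g$ commutes with $b$. Replacing $\Phi$ by $g^{-1}\Phi$, and $f_0$ accordingly, we get $\Phi v=v$ and still have $f_0(b)=b$.

The polytope $P$ of $\Phi$ is not contained in the line $\BR\wh b$. Otherwise some surjection $\lambda:\BZ^n\to\BZ$, extended linearly, would vanish on $P$. By Lemma \ref{edges}(i), $\lambda\circ h$ would be uniformly bounded on the segments $\Phi^k(\tilde e)$. All the paths $\phi^k(e)$ would then lift to a finite connected subgraph of the infinite cyclic cover defined by $\lambda$, which is impossible.

Choose $p\in P\setminus\BR\wh b$, and $m$ so large that $0\notin P+m\wh b$. Put $f(u)=b^mf_0(u)b^{-m}$. Its lift $b^m\Phi$ satisfies (A) with $g=b^m$, and all weights are shifted by $m\wh b$. By \eqref{formula},
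\[\shd_\infty f=[0,m\wh b\,]\cup(P+m\wh b).\]
This set contains $0$ and $p+m\wh b$, but not $t(p+m\wh b)$ for small $t>0$.
\end{proof}

\end{document}
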